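\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Stability for the Gowers-Host-Kra norm inequality]{A short proof of stability for the Gowers-Host-Kra norm inequality on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix integers $k\geq 2$ and $n\geq 1$, and put $p_k=2^k/(k+1)$. Eisner and Tao found the best constant and the extremizers of the inequality $\|f\|_{U^k}\leq A(k,n)\|f\|_{p_k}$ on $\R^n$. Neuman proved that every complex-valued near extremizer is close in $L^{p_k}$ to an extremizer. We give a short proof of this theorem. It quotes no stability theorem or inverse theorem, and it needs no rearrangement and no induction on $k$ or $n$. The modulus is handled by the heat flow and an elementary estimate for weak limits. The phase is made continuous by a single average, after which one can take its logarithm.
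\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent
Fix integers $k\geq 2$ and $n\geq 1$, and write $T^hf(x)=f(x+h)$. Starting from $\|f\|_{U^1}=|\int f|$, one obtains the Gowers-Host-Kra norms \cite{Gowers,HostKra} of a function $f:\R^n\to\mathbb{C}$ from the recursion
\begin{equation}\label{def:Uk}
    \|f\|_{U^k}^{2^k}=\int_{\R^n}\|T^hf\cdot\bar f\|_{U^{k-1}}^{2^{k-1}}\,dh.
\end{equation}
Unwinding it gives an integral over cubes:
\begin{equation}\label{def:Pi}
    \|f\|_{U^k}^{2^k}=\int_{\R^{(k+1)n}}\Pi f(x,\vec h)\,dx\,d\vec h,
    \qquad
    \Pi f(x,\vec h)=\prod_{\alpha\in\{0,1\}^k}\mathcal{C}^{|\alpha|}f(x+\alpha\cdot\vec h),
\end{equation}
where $\mathcal{C}$ is complex conjugation, $|\alpha|=\sum_i\alpha_i$ and $\alpha\cdot\vec h=\sum_i\alpha_ih_i$. With $p_k=2^k/(k+1)$, Eisner and Tao \cite[Theorem 1.12]{EisnerTao} proved that
\begin{equation}\label{GHK}
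    \|f\|_{U^k}\leq A(k,n)\|f\|_{p_k},
    \qquad
    A(k,n)^{2^k}=\left(\frac{2^k}{(k+1)^{(k+1)/2}}\right)^{n}.
\end{equation}
They also proved that the extremizers, that is, the functions giving equality, are exactly
\begin{equation}\label{extremizers}
    c\,e^{-(x-x_0)\cdot M(x-x_0)}e^{iP(x)},
\end{equation}
where $c\in\mathbb{C}$, $x_0\in\R^n$, $M$ is positive definite, and $P$ is a real polynomial of degree at most $k-1$. Our purpose is to give a short proof of the corresponding stability theorem, which is due to Neuman \cite{Neuman}.

\begin{theorem}\label{thm:main}
Given integers $k\geq 2$, $n\geq 1$ and a number $\epsilon>0$, there is a $\delta>0$ such that every complex-valued $f\in L^{p_k}(\R^n)$ with
\begin{equation*}
    \|f\|_{U^k}\geq(1-\delta)A(k,n)\|f\|_{p_k}
\end{equation*}
satisfies $\|f-\mathcal{F}\|_{p_k}\leq\epsilon\|f\|_{p_k}$ for some extremizer $\mathcal{F}$ of \eqref{GHK}.
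\end{theorem}

\noindent
We prove it in its sequential form. Let $\mathcal{G}(x)=\big((2\pi)^{-n/2}e^{-|x|^2/2}\big)^{1/p_k}$.

\begin{theorem}\label{thm:seq}
If $\|f_j\|_{p_k}=1$ and $\|f_j\|_{U^k}\to A(k,n)$, then there are positive definite matrices $M_j$, points $x_j\in\R^n$ and real polynomials $P_j$ of degree at most $k-1$ for which
\begin{equation*}
    \big\|(\det M_j)^{1/p_k}f_j(M_j\,\cdot+x_j)-\mathcal{G}e^{iP_j}\big\|_{p_k}\to0.
\end{equation*}
\end{theorem}

\noindent
The substitutions
\begin{equation}\label{symmetry}
    f\mapsto(\det M)^{1/p_k}f(M\,\cdot+x_0)
\end{equation}
preserve both sides of \eqref{GHK}. Theorem \ref{thm:seq} therefore says that the distance from $f_j$ to the set of extremizers tends to zero, and Theorem \ref{thm:main} follows by homogeneity and contradiction.

\medskip\noindent
Nonnegative functions are treated in two ways in \cite{Neuman}. One quotes Christ's stability theorem for Young's inequality \cite{ChristYoung}, which rests on an inverse theorem for the Riesz-Sobolev inequality. The other passes through Lorentz space interpolation, rearrangement, an inverse theorem for sets, and an induction on the dimension. The phase is then found by two nested inductions on the degree, using Christ's results on approximate solutions of Cauchy's functional equation. Recently Ammari \cite{Ammari} and Ammari and Figalli \cite{AmmariFigalli} proved stability with a sharp rate for large classes of Brascamp-Lieb inequalities, by way of a spectral gap on Hermite polynomials. For nonnegative functions their results are much stronger than Theorem \ref{thm:main}. Such results do not by themselves cover complex-valued functions \cite[Remark 3.1]{BennettChrist}, and for $k\geq3$ we know of no earlier proof of the complex case other than that of \cite{Neuman}.

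\medskip\noindent
Our proof has two parts. Sections \ref{sec:weak} and \ref{sec:nonneg} deal with the modulus. As in \cite[Section 1.2]{AmmariFigalli}, the heat flow carries a supposed counterexample into a small neighborhood of a Gaussian; this use of a monotone flow appears earlier in \cite{ChristRS,DEFFL}. In that neighborhood we replace the spectral analysis by Proposition \ref{prop:gap}, which says that an extremizing sequence cannot lose a small positive amount of mass in a weak limit. Section \ref{sec:complex} deals with the phase. One average replaces it by a continuous function whose $k$th multiplicative differences are near $1$ on \emph{every} cube in a large ball. A ball is simply connected, so the problem becomes a linear one for a real function, and Taylor's theorem solves it. Proposition \ref{prop:gap} and this treatment of the phase are the two simplifications offered here. Like \cite{Neuman}, we obtain no explicit dependence of $\delta$ on $\epsilon$.

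\section{Basics}\label{sec:basics}

\noindent
From now on
\begin{equation*}
    p=p_k,\qquad A=A(k,n),\qquad q=\frac{p_k}{p_{k-1}}=\frac{2k}{k+1}\in(1,2).
\end{equation*}
A prime denotes the conjugate exponent, $\tilde g(x)=g(-x)$, and $B_R$ is the closed ball of radius $R$ about the origin of $\R^n$. Constants $C$ depend only on $k$ and $n$, and constants $C_R$ also on $R$. The index $\alpha$ runs over $\{0,1\}^k$, and the points $x+\alpha\cdot\vec h$ are the \emph{vertices} of the \emph{cube} $(x,\vec h)$. We use the elementary bounds
\begin{align}
    |u^{1/s}-v^{1/s}|^s&\leq|u-v| &&(u,v\geq0,\ s\geq1),\label{roots}\\
    \Big|\prod_iz_i-\prod_iw_i\Big|&\leq\sum_i|z_i-w_i| &&(|z_i|,|w_i|\leq1).\label{products}
\end{align}
Apart from textbook analysis and the Eisner-Tao theorem \eqref{GHK}--\eqref{extremizers}, we quote only the next two results. Both are also used in \cite{Neuman}.

\medskip\noindent
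\textbf{The Gowers-Cauchy-Schwarz inequality} \cite{Gowers,TaoVu}\textbf{:} For nonnegative $f_\alpha\in L^p$,
\begin{equation}\label{GCS}
    \int\prod_\alpha f_\alpha(x+\alpha\cdot\vec h)\,dx\,d\vec h
    \leq\prod_\alpha\|f_\alpha\|_{U^k}\leq A^{2^k}\prod_\alpha\|f_\alpha\|_p,
\end{equation}
the second step being \eqref{GHK}. We also recall that $\|\cdot\|_{U^k}$ is a norm, so by \eqref{GHK} it is continuous on $L^p$.

\medskip\noindent
\textbf{The sharp Young inequality} \cite{Beckner,BrascampLieb}\textbf{:} For our exponents, which satisfy $2/q=1+1/k$, it gives
\begin{equation}\label{Young}
    \|g*\tilde g\|_k\leq Y\|g\|_q^2,
    \qquad
    Y^k=\left(\frac{2k^{k/2}}{(k+1)^{(k+1)/2}}\right)^n=\frac{A(k,n)^{2^k}}{A(k-1,n)^{2^{k-1}}}.
\end{equation}

\medskip\noindent
\textbf{Densities:} By a density we mean a function $\rho\geq0$ on $\R^n$ with $\int\rho=1$. Let $\gamma_\tau$ be the centered Gaussian density with covariance $\tau I$, so that $\mathcal{G}=\gamma_1^{1/p}$. Define
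\begin{equation*}
    \Lambda(\rho)=A^{-2^k}\|\rho^{1/p}\|_{U^k}^{2^k},
    \qquad
    d(\rho)=\inf_\gamma\|\rho-\gamma\|_1,
\end{equation*}
where $\gamma$ ranges over Gaussian densities of arbitrary mean and covariance. By the Eisner-Tao theorem, $\Lambda(\rho)\leq1$, with equality exactly when $\rho$ is Gaussian. Both $d$ and, by \eqref{roots}, $\Lambda$ are continuous in the $L^1$ norm. Both are unchanged by the substitutions $\rho\mapsto(\det M)\rho(M\,\cdot+x_0)$ with $M$ positive definite, and any Gaussian density is sent to $\gamma_1$ by one of these.

\medskip\noindent
\textbf{Relation to Young's inequality:} This step comes from \cite{EisnerTao}; see also \cite[Section 3]{Neuman}. Let $\rho$ be a density, $f=\rho^{1/p}$ and $g=\rho^{1/q}=f^{p_{k-1}}$. Then $\|T^hf\cdot f\|_{p_{k-1}}^{2^{k-1}}=(g*\tilde g)(h)^k$. Bound the integrand of \eqref{def:Uk} by the inequality \eqref{GHK} of order $k-1$, which is trivial when $k-1=1$. Together with \eqref{Young}, this gives
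\begin{equation}\label{toYoung}
    Y^k\Lambda(\rho)\leq\|g*\tilde g\|_k^k\leq Y^k.
\end{equation}

\section{Control of weak limits}\label{sec:weak}

\begin{proposition}\label{prop:gap}
There is a constant $m_0=m_0(k,n)>0$ with the following property. Suppose that $g_j\geq0$, $\|g_j\|_q=1$, $\|g_j*\tilde g_j\|_k\to Y$, and $g_j\to g$ weakly in $L^q$. If $\|g\|_q^q>1-m_0$, then $\|g_j-g\|_q\to0$.
\end{proposition}

\begin{proof}
Note that $g\geq0$. Put $r_j=g_j-g$, and let $m=1-\|g\|_q^q\in[0,1]$ be the mass lost in the limit. We first show that
\begin{align}
    \limsup_j\|r_j\|_q&\leq Cm^{1/2},\label{rem1}\\
    \limsup_j\|K*r_j\|_t&\leq\|K\|_s\,m^{1/q},\label{rem2}
\end{align}
whenever $K\in L^s$ and $s,t\in(1,\infty)$ satisfy $1+1/t=1/s+1/q$.

Since $1<q<2$, Taylor's formula gives the pointwise bound
\begin{equation*}
    \tfrac12q(q-1)\,r_j^2(g_j+g)^{q-2}\leq g_j^q-g^q-qg^{q-1}r_j,
\end{equation*}
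where the left side is read as $0$ if $g_j=g=0$. The integral of the right side tends to $m$. By H\"older's inequality, $\|r_j\|_q^2\leq\|g_j+g\|_q^{2-q}\int r_j^2(g_j+g)^{q-2}$, and \eqref{rem1} follows.

In \eqref{rem2} we may assume, by Young's inequality and approximation, that $K$ is continuous with compact support. For fixed $R$, the functions $K*(1_{B_R}r_j)$ are uniformly bounded, are supported in a fixed ball, and tend to $0$ pointwise. Hence they tend to $0$ in $L^t$. For the rest of $r_j$, weak lower semicontinuity of the norm of $L^q(B_R)$ gives
\begin{equation*}
    \limsup_j\|1_{B_R^c}r_j\|_q\leq\Big(1-\int_{B_R}g^q\Big)^{1/q}+\|1_{B_R^c}g\|_q.
\end{equation*}
The right side tends to $m^{1/q}$ as $R\to\infty$, so Young's inequality yields \eqref{rem2}.

Now write $g_j*\tilde g_j=H+w_j$, where
\begin{equation*}
    H=g*\tilde g,\qquad w_j=g*\tilde r_j+\tilde g*r_j+r_j*\tilde r_j.
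\end{equation*}
As $\|H\|_k\leq1$ and $\|w_j\|_k\leq2$, the binomial theorem and H\"older's inequality give
\begin{equation}\label{expand}
    \|g_j*\tilde g_j\|_k^k\leq\|H\|_k^k+k\int H^{k-1}w_j+C\|w_j\|_k^2.
\end{equation}
We estimate the three terms in turn. By \eqref{Young},
\begin{equation*}
    \|H\|_k^k\leq Y^k(1-m)^{k+1}\leq Y^k(1-m).
\end{equation*}
In the second term, the two contributions that are linear in $r_j$ tend to $0$ by weak convergence. Since $\|H^{k-1}\|_{k'}\leq1$, the bound \eqref{rem1} and the case $(s,t)=(k',q')$ of \eqref{rem2} give
\begin{equation*}
    \limsup_j\int H^{k-1}w_j=\limsup_j\int r_j\,(H^{k-1}*r_j)\leq Cm^{1/2+1/q}.
\end{equation*}
For the third term, note that $g*\tilde r_j$ is the reflection of $\tilde g*r_j$. So \eqref{rem1} and the case $(s,t)=(q,k)$ of \eqref{rem2} give
\begin{equation*}
    \limsup_j\|w_j\|_k\leq2m^{1/q}+Cm\leq Cm^{1/q}.
\end{equation*}
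Let $j\to\infty$ in \eqref{expand}. Because $1/q=1/2+1/(2k)$, we obtain
\begin{equation*}
    Y^km\leq Cm^{1/2+1/q}+Cm^{2/q}\leq Cm^{1+1/(2k)}.
\end{equation*}
If $m$ is less than a suitable $m_0(k,n)>0$, this forces $m=0$. Then $\|r_j\|_q\to0$ by \eqref{rem1}.
\end{proof}

\begin{remark}
Tracking the mass lost in a weak limit is the basic device of \cite{BrezisLieb,Lions}. Here almost everywhere convergence is not available, and $r_j$ may oscillate as well as escape to infinity. The bounds \eqref{rem1} and \eqref{rem2} allow for both, and they suffice because $q<2$.
\end{remark}

\section{Conclusion for nonnegative functions}\label{sec:nonneg}

\begin{proposition}\label{prop:nonneg}
If $\rho_j$ are densities with $\Lambda(\rho_j)\to1$, then $d(\rho_j)\to0$.
\end{proposition}

\subsection{A monotonicity result}

The following is a case of Ball's inequality \cite[Lemma 6.1]{BCCT}. We include the usual proof.

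\begin{lemma}\label{lem:Ball}
For every density $\rho$ and every $\tau>0$, we have $\Lambda(\rho*\gamma_\tau)\geq\Lambda(\rho)$.
\end{lemma}

\begin{proof}
For cubes $\vec y,\vec z\in\R^{(k+1)n}$, denote their vertices by $y_\alpha,z_\alpha$. The vertices of $\vec y-\vec z$ are $y_\alpha-z_\alpha$. Using $\Lambda(\gamma_\tau)=1$, and then \eqref{GCS} in the variable $\vec z$, we get
\begin{align*}
    \Lambda(\rho)=\Lambda(\rho)\Lambda(\gamma_\tau)
    &=A^{-2^{k+1}}\iint\prod_\alpha\big(\rho(z_\alpha)\gamma_\tau(y_\alpha-z_\alpha)\big)^{1/p}\,d\vec z\,d\vec y\\
    &\leq A^{-2^k}\int\prod_\alpha(\rho*\gamma_\tau)(y_\alpha)^{1/p}\,d\vec y=\Lambda(\rho*\gamma_\tau).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonneg}}

Suppose that $d(\rho_j)>\epsilon>0$ along a subsequence. Decreasing $\epsilon$, we may assume that $\epsilon<1/2$ and $(1-(2\epsilon)^{1/q})^q>1-m_0$.

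For each $j$, the function $\tau\mapsto d(\rho_j*\gamma_\tau)$ is continuous and tends to $d(\rho_j)$ as $\tau\to0$. It tends to $0$ as $\tau\to\infty$, since by dominated convergence
\begin{equation*}
    \|\rho_j*\gamma_\tau-\gamma_\tau\|_1\leq\int\rho_j(y)\,\|\gamma_1(\cdot-y/\sqrt\tau)-\gamma_1\|_1\,dy\to0.
\end{equation*}
So it equals $\epsilon$ at some time $\tau_j$. Let $\sigma_j$ be $\rho_j*\gamma_{\tau_j}$ after a substitution that sends a Gaussian density within distance $2\epsilon$ of it to $\gamma_1$. By Lemma \ref{lem:Ball},
\begin{equation*}
    \Lambda(\sigma_j)\to1,\qquad d(\sigma_j)=\epsilon,\qquad\|\sigma_j-\gamma_1\|_1\leq2\epsilon.
\end{equation*}

Put $g_j=\sigma_j^{1/q}$, and pass to a subsequence converging weakly in $L^q$ to some $g$. By \eqref{toYoung}, $\|g_j*\tilde g_j\|_k\to Y$. By \eqref{roots}, every $g_j$ lies within $(2\epsilon)^{1/q}$ of the unit vector $\gamma_1^{1/q}$ in $L^q$. The same then holds for $g$, so $\|g\|_q^q>1-m_0$. Proposition \ref{prop:gap} shows that $g_j\to g$ in $L^q$, and hence $\sigma_j\to g^q$ in $L^1$. Thus $\Lambda(g^q)=1$ and $d(g^q)=\epsilon$. The first equality says that $g^q$ is a Gaussian density, which contradicts the second. \qed

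\section{Complex-valued case}\label{sec:complex}

\subsection{Preparation}\label{sec:prep}

Let $f_j$ be as in Theorem \ref{thm:seq}. By \eqref{def:Pi}, $\|f_j\|_{U^k}\leq\||f_j|\|_{U^k}$, so Proposition \ref{prop:nonneg} applies to the densities $|f_j|^p$. After substitutions \eqref{symmetry}, we may therefore assume that $|f_j|^p\to\gamma_1$ in $L^1$. By \eqref{roots}, $|f_j|\to\mathcal{G}$ in $L^p$. Write $f_j=|f_j|a_j$ almost everywhere, with $a_j$ Borel and $|a_j|=1$ everywhere. Then
\begin{equation}\label{modulus}
    \|f_j-\mathcal{G}a_j\|_p\to0,
\end{equation}
and so $\|\mathcal{G}a_j\|_{U^k}\to A=\|\mathcal{G}\|_{U^k}$. Since $|z-1|^2=2-2\operatorname{Re}z$ when $|z|=1$,
\begin{equation*}
    \int\Pi\mathcal{G}\cdot|\Pi a_j-1|^2\,dx\,d\vec h=2\big(\|\mathcal{G}\|_{U^k}^{2^k}-\|\mathcal{G}a_j\|_{U^k}^{2^k}\big)\to0.
\end{equation*}
The weight $\Pi\mathcal{G}$ is continuous and positive, so $\Pi a_j\to1$ in $L^1_{\mathrm{loc}}$. This reduction follows \cite[Section 10.1]{Neuman}. It leaves us with the following statement to prove.

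\begin{theorem}\label{thm:phase}
Let $a_j:\R^n\to\mathbb{C}$ be Borel functions with $|a_j|=1$, such that $\Pi a_j\to1$ in $L^1_{\mathrm{loc}}(\R^{(k+1)n})$. Then for every $R>0$ there are real polynomials $P_j$ of degree at most $k-1$ with $\|a_j-e^{iP_j}\|_{L^1(B_R)}\to0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:phase}}

We use the difference operators
\begin{equation*}
    \Delta_{\vec h}=\prod_{i=1}^k(I-T^{h_i})=\sum_\alpha(-1)^{|\alpha|}T^{\alpha\cdot\vec h},
\end{equation*}
for which $\Pi(e^{i\theta})(x,\vec h)=e^{i\Delta_{\vec h}\theta(x)}$ whenever $\theta$ is real. The first of two lemmas passes from most cubes to all cubes.

\begin{lemma}\label{lem:correct}
Let $a_j$ be as in Theorem \ref{thm:phase}. There are continuous functions $b_j:\R^n\to\mathbb{C}$ with $|b_j|\leq1$, such that $a_j-b_j\to0$ in $L^1_{\mathrm{loc}}$ and $\Pi b_j\to1$ locally uniformly.
\end{lemma}

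\begin{proof}
Let $Q=[0,1]^{kn}$, and define
\begin{equation*}
    u_j=\Pi a_j,\qquad v_j(x)=\int_Qu_j(x,\vec s)\,d\vec s,\qquad b_j=a_j\overline{v_j}.
\end{equation*}
Then $|b_j|\leq1$, and $|a_j-b_j|=|1-v_j|\to0$ in $L^1_{\mathrm{loc}}$. The factor $a_j(x)$ cancels in $b_j(x)$:
\begin{equation*}
    b_j(x)=\int_Q\prod_{\alpha\neq0}\mathcal{C}^{|\alpha|+1}a_j(x+\alpha\cdot\vec s)\,d\vec s.
\end{equation*}
By \eqref{products}, $|b_j(x)-b_j(y)|\leq2^k\|T^xa_j-T^ya_j\|_{L^1([0,k]^n)}$, so $b_j$ is continuous.

The last assertion comes from two identities. With $\alpha\vec h=(\alpha_1h_1,\dots,\alpha_kh_k)$, they are
\begin{align}
    \Delta_{\vec t}-\Delta_{\vec s}&=\sum_{\alpha\neq0}(-1)^{|\alpha|}\big(T^{\alpha\cdot\vec t}\Delta_{\vec s}-T^{\alpha\cdot\vec s}\Delta_{\vec t}\big),\label{id1}\\
    \Delta_{\vec h}&=\sum_\alpha(-1)^{|\alpha|}T^{\alpha\cdot\vec h}\Delta_{\vec t-\alpha\vec h}.\label{id2}
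\end{align}
The right side of \eqref{id1} is $(\Delta_{\vec t}-I)\Delta_{\vec s}-(\Delta_{\vec s}-I)\Delta_{\vec t}$, and these operators commute. To get \eqref{id2}, multiply together the equations $I-T^{h_i}=(I-T^{t_i})-T^{h_i}(I-T^{t_i-h_i})$.

Write $a_j=e^{i\theta_j}$ with $\theta_j$ real. Applying \eqref{id1} to $\theta_j$ and using \eqref{products}, we find that for all $x,\vec s,\vec t$,
\begin{equation*}
    |u_j(x,\vec t)-u_j(x,\vec s)|\leq\sum_{\alpha\neq0}\Big(|u_j(x+\alpha\cdot\vec t,\vec s)-1|+|u_j(x+\alpha\cdot\vec s,\vec t)-1|\Big).
\end{equation*}
Fix $R$ and $x\in B_R$, and integrate over $\vec s\in Q$ and $|\vec t|\leq R$. Because $\alpha\neq0$, we can take $x+\alpha\cdot\vec t$ as a variable in place of one of the $t_i$, and likewise $x+\alpha\cdot\vec s$ in place of one of the $s_i$. Each term thus contributes at most $C_R\|u_j-1\|_{L^1(E_R)}$, where $E_R$ is a compact set independent of $x$ and $j$. Hence, for every $R$,
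\begin{equation}\label{everyx}
    \sup_{x\in B_R}\int_{|\vec t|\leq R}|u_j(x,\vec t)-v_j(x)|\,d\vec t\to0.
\end{equation}
Next, \eqref{id2} gives $u_j(x,\vec h)=\prod_\alpha\mathcal{C}^{|\alpha|}u_j(x+\alpha\cdot\vec h,\vec t-\alpha\vec h)$ for every $\vec t$. Use \eqref{products} and average over $\vec t\in Q$:
\begin{equation*}
    |u_j(x,\vec h)-\Pi v_j(x,\vec h)|\leq\sum_\alpha\int_Q\big|u_j(x+\alpha\cdot\vec h,\vec t-\alpha\vec h)-v_j(x+\alpha\cdot\vec h)\big|\,d\vec t.
\end{equation*}
By \eqref{everyx}, the right side tends to $0$ locally uniformly in $(x,\vec h)$. The left side equals $|1-\Pi b_j(x,\vec h)|$, because $\Pi b_j=u_j\overline{\Pi v_j}$ and $|u_j|=1$.
\end{proof}

\begin{remark}
Lemma \ref{lem:correct} adapts the self-correction argument of property testing \cite{BLR,AKKLR}, with an average in place of a majority vote; see \cite{KazhdanZiegler} for a version with cubes. The decomposition \eqref{id2} is the three-cube construction of nilspace theory \cite{CamarenaSzegedy}. What we exploit on $\R^n$ is that the corrected function is continuous.
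\end{remark}

\noindent
The second lemma is an easy form of Whitney's inequality \cite{Whitney}, which we prove by a standard smoothing argument. Let $\Omega_R$ be the set of cubes whose vertices all lie in $B_{R+k^2}$. It is compact and convex.

\begin{lemma}\label{lem:Whitney}
Let $\phi:B_{R+k^2}\to\R$ be continuous, with $|\Delta_{\vec h}\phi(x)|\leq\eta$ for all $(x,\vec h)\in\Omega_R$. Then $|\phi-P|\leq C_R\eta$ on $B_R$ for some real polynomial $P$ of degree at most $k-1$.
\end{lemma}

\begin{proof}
Extend $\phi$ by zero, fix a smooth density $\zeta$ supported in $B_1$, and let
\begin{equation*}
    S\phi(x)=\int\phi(x+h_1+\dots+h_k)\prod_{i=1}^k\zeta(h_i)\,d\vec h.
\end{equation*}
The operator $S$ is an average of translations $T^h$ with $|h|\leq k$. So $(I-S)^k$ is an average of operators $\Delta_{\vec h}$ with all $|h_i|\leq k$, and the function $\psi=\phi-(I-S)^k\phi$ satisfies $|\phi-\psi|\leq\eta$ on $B_R$.

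The function $S\phi$ is smooth. Placing one derivative on each factor $\zeta$ gives
\begin{equation*}
    \partial_{l_1}\cdots\partial_{l_k}S\phi(x)=\int\Delta_{\vec h}\phi(x)\prod_{i=1}^k\partial_{l_i}\zeta(h_i)\,d\vec h.
\end{equation*}
Indeed, every term of $\Delta_{\vec h}\phi(x)$ other than $(-1)^k\phi(x+h_1+\dots+h_k)$ is independent of some $h_i$, and contributes nothing because $\int\partial_{l_i}\zeta=0$. Thus the derivatives of order $k$ of $S\phi$ are bounded by $C\eta$ on $B_{R+k^2-k}$. Since $\psi$ is a fixed linear combination of $S\phi,\dots,S^k\phi$, its derivatives of order $k$ are bounded by $C\eta$ on $B_R$. Take $P$ to be the Taylor polynomial of $\psi$ of degree $k-1$ at the origin.
\end{proof}

\noindent
To prove Theorem \ref{thm:phase}, fix $R$ and take $b_j$ from Lemma \ref{lem:correct}. Since $|b_j(x)|^{2^k}=\Pi b_j(x,\vec0)$, we have $|b_j|\to1$ uniformly on $B_{R+k^2}$. This ball is simply connected, so for large $j$ we can write $b_j=|b_j|e^{i\phi_j}$ on it, with $\phi_j$ real and continuous. Then
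\begin{equation*}
    e^{i\Delta_{\vec h}\phi_j(x)}=\frac{\Pi b_j(x,\vec h)}{|\Pi b_j(x,\vec h)|}\to1\quad\text{uniformly on }\Omega_R.
\end{equation*}
The function $\Delta_{\vec h}\phi_j(x)$ is continuous on the connected set $\Omega_R$, vanishes at the origin, and for large $j$ omits the values $\pm\pi$. It therefore stays in $(-\pi,\pi)$, and so tends to $0$ uniformly on $\Omega_R$. Lemma \ref{lem:Whitney} supplies real polynomials $P_j$ of degree at most $k-1$ with $\phi_j-P_j\to0$ uniformly on $B_R$. Hence $b_j-e^{iP_j}\to0$ uniformly on $B_R$, and $a_j-e^{iP_j}\to0$ in $L^1(B_R)$. \qed

\subsection{Production of an extremizer}

Return to the functions $f_j$ and $a_j$ of Subsection \ref{sec:prep}. For a given $R$, take $P_j$ from Theorem \ref{thm:phase}. Since $|a_j-e^{iP_j}|\leq2$ and $\mathcal{G}$ is bounded, $\mathcal{G}\cdot(a_j-e^{iP_j})\to0$ in $L^p(B_R)$. Together with \eqref{modulus}, this gives
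\begin{equation*}
    \limsup_j\ \inf_P\|f_j-\mathcal{G}e^{iP}\|_p\leq2\|1_{B_R^c}\mathcal{G}\|_p,
\end{equation*}
where $P$ ranges over the real polynomials of degree at most $k-1$. The left side does not depend on $R$, and the right side tends to $0$ as $R\to\infty$. This proves Theorem \ref{thm:seq}, and with it Theorem \ref{thm:main}. \qed

\end{document}
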